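\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\hZ}{\hat Z}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\law}{\operatorname{law}}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\centerline{\Large\bf Duality and extremality for a superprocess}
\smallskip
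\centerline{\Large\bf with branching and coalescing}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\smallskip

The superprocess with coalescing Brownian spatial motion solves a martingale problem that has many other solutions. We extend Zhou's duality to all of them, for a general branching mechanism with Borel dependence on the position. The duality becomes an inequality, and equality for one nonconstant test function at one time identifies the coalescing process up to that time. One additional test function makes the martingale problem well posed. We also find the exact range of the Laplace functional over all solutions. Finally, when the branching does not depend on the position, we show that every solution is obtained from the coalescing one by filtering.

\section{Introduction}

Consider particles on the line that carry masses. The particles move as coalescing Brownian motions, each mass evolves as a continuous-state branching process, and masses add when particles meet. The high density limit of this system is the {\it superprocess with coalescing Brownian spatial motion} (SCSM). We denote it by $\hZ$.

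Dawson, Li and Zhou \cite{DLZ04} constructed the SCSM for quadratic branching at a continuous rate bounded away from zero. For a constant rate $\gamma$, Zhou \cite[Theorem 3.2]{Zh07} proved that the particle systems have a unique weak limit, and expressed its Laplace functional through a dual system of coalescing Brownian motions. He, Li and Zhou \cite{HLZ} extended this formula to stable branching and Radon initial measures.

The natural martingale problem for Zhou's model asks that, for $\phi\in C_b^2(\bR)$, the process $Z_t(\phi)-\frac12\int_0^tZ_s(\phi'')ds$ be a continuous martingale with quadratic variation
\begin{equation}\label{zmp}
\int_0^t\Big(\gamma Z_s(\phi^2)+\sum_xZ_s(\{x\})^2\phi'(x)^2\Big)ds .
\end{equation}
As pointed out in \cite{Zh07}, this does not determine $Z$. It says how an atom moves, but it does not stop an atom from splitting. Even super Brownian motion is a solution. Theorem 3.4 of \cite{DLZ04} obtains uniqueness by adding polynomial test functions of every degree, whose kernels need not be smooth across the diagonals. That argument uses moments of all orders, and it does not concern the other solutions.

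Our main goal is a duality that applies to every solution. We allow a local branching mechanism with bounded Borel coefficients and only a first moment. For any solution started from a finite measure $\mu$, and any bounded Borel $f\ge0$, we prove
\begin{equation}\label{sandwich}
e^{-\mu(v^f_t)}\le\bE\, e^{-Z_t(f)}\le\bE\, e^{-\mu(u^f_t)}.
\end{equation}
Here $v^f$ solves the log-Laplace equation of super Brownian motion, and $u^f$ solves the branching equation along the paths of the Arratia flow. In Zhou's setting, the right side is his dual expression. Every value between the two bounds is attained (Theorem \ref{range}). If the upper bound is attained for a single nonconstant $f$, then $Z$ is the SCSM up to time $t$ (Theorem \ref{rigid}).

The gap in the upper bound comes from collisions between masses at distinct sites. These are detected by one test function, and adding it makes the martingale problem well posed. We also obtain a necessary and sufficient condition for a sequence of solutions to converge to the SCSM. This contains Zhou's theorem (Theorem \ref{main}).

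We then ask whether all solutions can be recovered from the SCSM. When the branching does not depend on the position, any solution $Z$ can be coupled with $\hZ$ so that the total masses agree and
\[
Z_t=\bE[\hZ_t\mid Z_s,\ s\le t],\qquad t\ge0 .
\]
In particular, super Brownian motion is a filtered SCSM. The condition on the branching is also necessary (Theorem \ref{filter}). This result is modelled on the theorem of Le Jan and Raimond \cite{LR04} that recovers flows of kernels by filtering a coalescing flow. Our solutions need not be Markov or come from a flow, and the proof is different.

Several of our tools have precedents. Behavior on the diagonal distinguishes the sticky flows of \cite{HW09}, and a separation condition is combined with duality in \cite{BHO16}. Approximate dual processes appear in \cite{My98}. Axial convexity comes from the theory of Bernstein polynomials \cite{Sa91}.

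The paper is organized as follows. Section \ref{sec-mp} sets up the martingale problem and measures collisions. Section \ref{sec-dual} proves a duality with a remainder. Existence, uniqueness and the upper bound are proved in Section \ref{sec-eu}. Section \ref{sec-sharp} shows that the bounds are sharp, and Section \ref{sec-filter} treats filtering.

\section{The martingale problem and collisions}\label{sec-mp}

Let $M$ be the space of finite measures on $\bR$ with the weak topology. Write $|\nu|=\nu(\bR)$, $\nu(f)=\int f d\nu$ and $e_f(\nu)=e^{-\nu(f)}$. The letter $f$ always denotes a bounded nonnegative Borel function, and $\|f\|$ is its supremum. Let $p_t$ and $P_t$ be the Brownian transition density and semigroup. For $A\ge1$ fix a smooth $\chi_A:\bR\to[0,1]$ that vanishes on $[-A,A]$, equals $1$ off $[-2A,2A]$, and satisfies $|\chi_A'|+|\chi_A''|\le C/A$.

The branching mechanism is
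\[
\psi(x,\la)=b(x)\la+\tfrac12\gamma(x)\la^2+\int_0^\infty(e^{-\la z}-1+\la z)\,\mathsf n(x,dz),
\]
where $b$, $\gamma\ge0$ and $\int(z\wedge z^2)\mathsf n(\cdot,dz)$ are bounded Borel functions. Put $\beta=\|b\|$. Then $\psi(x,\la)\ge-\beta\la$, and $\psi(x,\cdot)$ has a Lipschitz constant $L_K$ on $[0,K]$ that does not depend on $x$. The derivatives $\psi',\psi'',\dots$ in $\la$ are bounded when $\la$ stays in a compact subset of $]0,\infty[$. We write $\psi(f)$ for $x\mapsto\psi(x,f(x))$.

For $\phi$ in $\cD:=\{\phi\in C_b^2(\bR):\inf\phi>0\}$, put
\[
\cA e_\phi(\nu)=\tfrac12e_\phi(\nu)\Big(\iint_{x=y}\phi'(x)\phi'(y)\nu(dx)\nu(dy)-\nu(\phi'')\Big),
\qquad \cB e_\phi(\nu)=e_\phi(\nu)\nu(\psi(\phi)),
\]
and $\cL=\cA+\cB$. A {\it solution} is a c\`adl\`ag $M$-valued process $Z$ with $\bE|Z_0|<\infty$ such that
\begin{equation}\label{mp}
F(Z_t)-\int_0^t\cL F(Z_s)ds
\end{equation}
is a martingale in the natural filtration $(\cF_t)$ of $Z$ for all $F=e_\phi$, $\phi\in\cD$. By It\^o's formula, this includes all solutions of \eqref{zmp}, with $\psi=\gamma\la^2/2$.

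Differentiating $e_{\phi-\sum a_i\phi_i}$ in the parameters $a_i$ extends $\cA$, $\cB$ and the martingale property to $F=\nu(\phi_1)\cdots\nu(\phi_k)e_\phi$ with $\phi_i\in C_b^2(\bR)$. All the derivatives involved are bounded in $\nu$, because $\inf\phi>0$. In terms of variational derivatives,
\begin{equation}\label{genA}
\cA F(\nu)=\frac12\int\partial_x^2F'(\nu;x)\nu(dx)+\frac12\iint_{x=y}\partial_x\partial_yF''(\nu;x,y)\nu(dx)\nu(dy).
\end{equation}
The definition of $\cB$ needs no smoothness, and we also use it for Borel functions.

We shall use the following standard device; compare \cite[Section 4.4]{EK86}. Suppose that $\Gamma(s,r)$ is an indefinite integral of a bounded function $\Gamma_1$ in $s$, and of a bounded function $\Gamma_2$ in $r$. If $\Gamma_1$ is right continuous in $r$ and $\Gamma_2$ is right continuous in $s$, then
\begin{equation}\label{stair}
\Gamma(t,0)-\Gamma(0,t)=\int_0^t(\Gamma_1-\Gamma_2)(t-r,r)dr.
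\end{equation}
To see this, sum the increments of $\Gamma$ along a fine staircase lying above the line $s+r=t$.

\begin{Lemma}\label{mean}
Let $Z$ be a solution and $\mu=\bE Z_0$. For $\phi\in C_b^2(\bR)$, the process $Z_t(\phi)-\int_0^tZ_s(\frac12\phi''-b\phi)ds$ is a martingale. Moreover,
\begin{equation}\label{first}
\bE Z_t(f)\le e^{\beta t}\mu(P_tf).
\end{equation}
\end{Lemma}

\begin{proof}
Put $F_a=(1-e_{a\phi})/a$ for $0<a\le1$. For $\phi=1$ we have $\cL F_a\le\beta F_a$. Gronwall's lemma and $a\downarrow0$ give $\bE|Z_t|\le e^{\beta t}|\mu|$. For $\phi\in\cD$ we have $|\cL F_a(\nu)|\le C|\nu|$ and $\cL F_a(\nu)\to\nu(\frac12\phi''-b\phi)$. The first assertion follows by dominated convergence and linearity. It suffices to prove \eqref{first} for $f\in C_b^\infty(\bR)$. Apply \eqref{stair} to $\Gamma(s,r)=e^{\beta r}\bE Z_s(P_rf)$, for which $\Gamma_1\le\Gamma_2$.
\end{proof}

We now introduce the additional test function. Let $\kappa(z)=1-e^{-|z|}$. For $c>0$ put
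\begin{align*}
H_c(\nu)&=e^{-c|\nu|}\iint\kappa(x-y)\nu(dx)\nu(dy),\\
\cL H_c(\nu)&=e^{-c|\nu|}\iint_{x\ne y}\Big\{\kappa(x-y)\big[1+\nu(\psi(c))-2\psi'(x,c)\big]-1\Big\}\nu(dx)\nu(dy).
\end{align*}
The second line is a definition. It is what a formal computation gives if the corner of $\kappa$ at $0$ is ignored. We call a solution {\it coalescing on $[0,t]$} if \eqref{mp} is a martingale on $[0,t]$ for $F=H_1$, and {\it coalescing} if this holds for every $t$. Note that $Z_{s+\cdot}$, conditioned on an event of $\cF_s$, is again a solution. It is coalescing on $[0,t-s]$ if $Z$ is coalescing on $[0,t]$.

Collisions of masses at distinct sites are measured by
\[
\rho_{c,\ep}(s,z)=\bE\Big[e^{-c|Z_s|}\iint_{x\ne y}p_\ep(z-x)p_\ep(z-y)Z_s(dx)Z_s(dy)\Big]
\]
and by its total mass
\[
\La_{c,\ep}(t)=\int_0^t\!\!\int\rho_{c,\ep}(s,z)dzds
=\bE\int_0^te^{-c|Z_s|}\iint_{x\ne y}p_{2\ep}(x-y)Z_s(dx)Z_s(dy)\,ds.
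\]

\begin{Lemma}\label{coll}
Let $Z$ be a solution and $c>0$.
\begin{enumerate}[\rm(i)]
\item $\La_{c,\ep}(t)$ is bounded by a constant depending only on $c,t,\psi$. As $\ep\to0$ it converges to the continuous nondecreasing function
\[
\La_c(t)=\frac12\bE\Big[H_c(Z_t)-H_c(Z_0)-\int_0^t\cL H_c(Z_s)ds\Big].
\]
\item $Z$ is coalescing on $[0,t]$ if and only if $\La_c(t)=0$.
\item Along some sequence $\ep\to0$, the measures $\rho_{c,\ep}(s,z)dsdz$ converge weakly on every $[0,t]\times\bR$ to a measure $\ell_c$ with $\ell_c([0,t]\times\bR)=\La_c(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let
\[
\kappa_\ep(z)=P_{2\ep}\kappa(z)=1-\int\cos(\theta z)\frac{e^{-\ep\theta^2}}{\pi(1+\theta^2)}d\theta,
\]
and define $H_{c,\ep}$ with $\kappa_\ep$ in place of $\kappa$. It is a mixture of functions $\nu(\phi_1)^2e^{-c|\nu|}$, so \eqref{mp} is a martingale for $F=H_{c,\ep}$. By \eqref{genA} and two differentiations of $\cB e_\phi$,
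\begin{equation}\label{LH}
\begin{split}
e^{c|\nu|}\cL H_{c,\ep}(\nu)={}&\iint_{x\ne y}\kappa_\ep''(x-y)\nu(dx)\nu(dy)+\kappa_\ep(0)\nu(\psi''(c))\\
&+\iint\kappa_\ep(x-y)\big[\nu(\psi(c))-2\psi'(x,c)\big]\nu(dx)\nu(dy).
\end{split}
\end{equation}
Now $\kappa_\ep''=2p_{2\ep}+\kappa_\ep-1$, $\kappa_\ep\to\kappa$ uniformly, and $\kappa(0)=0$. Hence, with errors that are bounded and tend to $0$ uniformly in $\nu$, we have $H_{c,\ep}=H_c+o(1)$ and
\[
\cL H_{c,\ep}(\nu)=\cL H_c(\nu)+2e^{-c|\nu|}\iint_{x\ne y}p_{2\ep}(x-y)\nu(dx)\nu(dy)+o(1).
\]
This proves (i). It also shows that \eqref{mp} is a submartingale for $F=H_c$, which gives (ii) for $c=1$. For $c,c',K>0$ and $x\ge0$,
\[
e^{-c'x}\le e^{cK}e^{-cx}+e^{-c'K/2}e^{-c'x/2}.
\]
Thus $\La_c(t)=0$ implies $\La_{c'}(t)\le e^{-c'K/2}\La_{c'/2}(t)$ for all $K$, and (ii) follows.

For (iii), repeat the computation with the kernel $\kappa_\ep(x-y)\chi_A(x)\chi_A(y)$. Since $|\kappa_\ep|,|\kappa'_\ep|\le1$, every term other than the one containing $p_{2\ep}$ is $O(\nu(\chi_A)+1/A)$. Also $\int_{|z|>4A}p_\ep(z-x)p_\ep(z-y)dz\le C/A$ if $|x|\wedge|y|\le2A$. Therefore
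\[
\int_0^t\!\!\int_{|z|>4A}\rho_{c,\ep}(s,z)dzds\le C\Big(\sup_{s\le t}\bE Z_s(\chi_A)+\frac1A\Big).
\]
By \eqref{first} the right side tends to $0$ as $A\to\infty$. Prokhorov's theorem and (i) finish the proof.
\end{proof}

Taking $\ep=\delta^2$ in (i), we see that all solutions satisfy
\begin{equation}\label{near}
\bE\int_0^te^{-c|Z_s|}(Z_s\otimes Z_s)\{0<|x-y|<\delta\}\,ds\le C\delta,
\end{equation}
with the same constant $C=C(c,t,\psi)$.

\section{A duality with a remainder}\label{sec-dual}

Let $Y=(Y_1,\dots,Y_k)$ be a coalescing Brownian motion started at $y_1<\dots<y_k$. Put $Y_0=-\infty$, $Y_{k+1}=\infty$, and call $I_j(r)=\,]Y_j(r),Y_{j+1}(r)]$, $0\le j\le k$, the boxes. Let $\vp_r(x)$ be an Arratia flow \cite{Ar79}. Thus $\vp$ is jointly measurable, and its paths from finitely many points form a coalescing Brownian motion. Both $Y$ and $\vp$ are always taken independent of the solutions under study.

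We need two known facts. The first is the balls-in-boxes duality \cite[Theorem 2.1]{Zh07}: for any points $x_1,\dots,x_m$,
\begin{equation}\label{balls}
\big(1\{\vp_r(x_i)\in I_j(0)\}\big)_{i,j}\overset{D}{=}\big(1\{x_i\in I_j(r)\}\big)_{i,j}.
\end{equation}
The two unbounded boxes are included by sending extra endpoints to $\pm\infty$. The second is the Karlin--McGregor formula \cite{KM59}: a coalescing pair started at $z<z'$ has at time $r$, on $\{x<x'\}$, the density
\begin{equation}\label{km}
p_r(x-z)p_r(x'-z')-p_r(x-z')p_r(x'-z).
\end{equation}

Let $F_r(q)$, $q\in\bR_+^{k+1}$, be a finite sum of terms $g(r)q^\alpha e^{-a(r)\cdot q}$. Here $\alpha$ is a multi-index, $g$ and $a$ are continuously differentiable, and all $a_j(r)>0$. Write
\[
F_r[\nu]=F_r\big(\nu(I_0(r)),\dots,\nu(I_k(r))\big).
\]
In the expression $(\cB-\partial_r)F_r[\nu]$, the operator $\cB$ acts on $\nu$, and $\partial_r$ acts on $F_r$ with the boxes held fixed. Put $\nabla_i=\partial_{q_{i-1}}-\partial_{q_i}$. For a point $z$ occupied by $Y(r)$, put $\nabla_z=\sum_{i:Y_i(r)=z}\nabla_i$. Then $\nabla_z=\partial_{q_l}-\partial_{q_{l'}}$, where $l$ and $l'$ label the nonempty boxes on the two sides of $z$.

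\begin{Theo}\label{walls}
For every solution $Z$ and every $t>0$,
\begin{equation}\label{wallid}
\bE F_0[Z_t]+R=\bE F_t[Z_0]+\int_0^t\bE(\cB-\partial_r)F_r[Z_{t-r}]\,dr .
\end{equation}
Here $R=\lim_{\ep\to0}\int_0^t\bE R_\ep(r)dr$, where
\[
R_\ep(r)=\frac12\sum_{z}\nabla_z^2F_r(q^\ep)\iint_{x\ne x'}p_\ep(z-x)p_\ep(z-x')Z_{t-r}(dx)Z_{t-r}(dx'),
\]
the sum is over the points occupied by $Y(r)$, and $q_j^\ep=Z_{t-r}(P_\ep1_{I_j(r)})$. If $Z$ is coalescing on $[0,t]$, then $R=0$.
\end{Theo}

\begin{proof}
Apply \eqref{stair} to $\Gamma(s,r)=\bE F_r\big((Z_s(P_\ep1_{I_j(r)}))_j\big)$. The martingale problem gives $\Gamma_1$, and It\^o's formula for $Y$ gives $\Gamma_2$. Write $\nu=Z_{t-r}$. Since $\sum_jq^\ep_j=|\nu|$, each derivative of $F_r$ at $q^\ep$ is $O(e^{-c|\nu|})$ for some $c>0$.

The operator $\cA$ and the generator of $Y$ produce the same first order term,
\[
\frac12\sum_i\nabla_iF_r(q^\ep)\int p_\ep'(Y_i(r)-x)\nu(dx).
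\]
Both second order terms have the form
\[
\frac12\sum_{i,j}\nabla_i\nabla_jF_r(q^\ep)\iint\eta\;p_\ep(Y_i(r)-x)p_\ep(Y_j(r)-x')\nu(dx)\nu(dx'),
\]
with $\eta=1\{x=x'\}$ for $\cA$ and $\eta=1\{Y_i(r)=Y_j(r)\}$ for $Y$. Their difference is therefore $S_\ep(r)-R_\ep(r)$, where $S_\ep(r)$ corresponds to $\eta=1\{x=x',\,Y_i(r)\ne Y_j(r)\}$. We have
\[
|S_\ep(r)|\le C|\nu|e^{-c|\nu|}\sum_{i<j}\int1\{Y_i(r)\ne Y_j(r)\}\,p_\ep(Y_i(r)-x)p_\ep(Y_j(r)-x)\nu(dx).
\]
By \eqref{km}, the expectation of the integrand over $Y$ is at most
\[
p_{r+\ep}(x-y_i)p_{r+\ep}(x-y_j)\le C(y_i-y_j)^{-2}.
\]
It also tends to $0$ as $\ep\to0$, because \eqref{km} is bounded, continuous and zero on the diagonal. Hence $\int_0^t\bE|S_\ep(r)|dr\to0$.

Almost surely $Z_{t-r}$ does not charge the points $Y_i(r)$. This follows from independence if $r>0$, and from \eqref{first} if $r=0$. So the boundary terms, and the terms containing $\cB$ and $\partial_r$, converge by bounded convergence. This proves that $R$ exists and satisfies \eqref{wallid}.

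Finally, let $R(\zeta)$ be the remainder when $Y$ is translated by $\zeta\in\bR$. By \eqref{wallid} and the preceding paragraph, $R(\zeta)$ is continuous. Fatou's lemma gives
\[
\int|R(\zeta)|d\zeta\le C\liminf_{\ep\to0}\sum_i\int d\zeta\int_0^t\bE\rho_{c,\ep}(t-r,Y_i(r)+\zeta)dr=Ck\La_c(t).
\]
If $Z$ is coalescing on $[0,t]$, it follows that $R(0)=0$.
\end{proof}

Next we specialize to exponentials. Put $f^r=f\circ\vp_r$. For $a\ge0$ and $r>0$, formula \eqref{km} gives
\begin{equation}\label{jdef}
\begin{split}
j_r^{f,a}(z):={}&\lim_{\delta\downarrow0}\delta^{-1}\bE\big(|f^r(z+\delta)-f^r(z)|-a\big)_+^2\\
={}&\iint_{x<x'}\frac{x'-x}{r}\,p_r(x-z)p_r(x'-z)\big(|f(x')-f(x)|-a\big)_+^2dxdx' .
\end{split}
\end{equation}
The quotients in the first line are at most $\|f\|^2/\sqrt{\pi r}$. The function $j^{f,a}$ is continuous in $(r,z)$. It is strictly positive everywhere if $\osc f>a$, where $\osc$ denotes essential supremum minus essential infimum.

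For $N>0$ and $t>0$, define $R_N(t,f)$ by
\begin{equation}\label{RN}
\bE e_f(Z_t)+R_N(t,f)=e^{-Nt}\bE e_{f^t}(Z_0)+\int_0^te^{-Nr}\bE(N+\cB)e_{f^r}(Z_{t-r})\,dr.
\end{equation}

\begin{Prop}\label{expo}
If $Z$ is a solution and $\|f\|\le K$, then
\[
R_N(t,f)\ge\frac12\int_{[0,t[\times\bR}e^{-N(t-s)}j^{f,0}_{t-s}(z)\,\ell_K(ds,dz)\ge0 .
\]
If $Z$ is coalescing on $[0,t]$, then $R_N(t,f)=0$.
\end{Prop}

\begin{proof}
By \eqref{first}, $\bE Z_{t-r}(|f-g|\circ\vp_r)\le e^{\beta t}\mu(P_t|f-g|)$. So $R_N(t,f)$ is continuous under bounded a.e.\ convergence of $f$, and so is $j^{f,0}_r(z)$. By Fatou's lemma we may assume that $f=\sum_ja_j1_{I_j(0)}$ with $0<a_j\le K$.

By \eqref{balls}, we may replace $f^r$ in \eqref{RN} and \eqref{jdef} by $\bar f_r=\sum_ja_j1_{I_j(r)}$. Then \eqref{RN} is \eqref{wallid} for $F_r(q)=e^{-Nr-a\cdot q}$, which proves the last assertion. If $\Delta\bar f_r(z)$ is the jump of $\bar f_r$ at $z$, then
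\[
\nabla_z^2F_r(q^\ep)\ge e^{-Nr-K|Z_{t-r}|}\,\Delta\bar f_r(z)^2 .
\]
For continuous $g$ with compact support,
\[
\bE\sum_zg(z)\Delta\bar f_r(z)^2=\lim_{\delta\downarrow0}\frac1\delta\int g(z)\,\bE\big(\bar f_r(z+\delta)-\bar f_r(z)\big)^2dz=\int g(z)j_r^{f,0}(z)dz.
\]
Hence $\bE R_\ep(r)\ge\frac12e^{-Nr}\int j^{f,0}_r(z)\rho_{K,\ep}(t-r,z)dz$. Integrate in $r$, and use Lemma \ref{coll}(iii) and lower semicontinuity.
\end{proof}

\section{Existence and uniqueness}\label{sec-eu}

For a continuous path $\omega$, let $w$ be the unique nonnegative solution of
\begin{equation}\label{ode}
w(s)=f(\omega_t)-\int_s^t\psi(\omega_r,w(r))dr,\qquad 0\le s\le t .
\end{equation}
It is bounded by $e^{\beta t}\|f\|$. Put
\[
V_tf(\omega)=w(0),\qquad u_t^f(x)=V_tf(\vp_\cdot(x)).
\]
For $s\le t$ in a bounded interval and uniformly bounded $f,g$, Gronwall's lemma gives
\begin{equation}\label{gron}
|V_tf(\omega)-V_sg(\omega')|\le C\Big(|f(\omega_t)-g(\omega'_s)|+t-s+\int_0^s1\{\omega_r\ne\omega_r'\}dr\Big).
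\end{equation}
Paths of $\vp$ from nearby points coalesce quickly, so $x\mapsto u_t^f(x)$ is continuous in $L^2(\bP)$ for $t>0$. Thus $\bE[u_t^f(x)u_t^f(y)]$ is bounded and continuous. Expanding the square, we get
\begin{equation}\label{cont}
\nu_m\to\nu\ \text{ in }M\quad\Longrightarrow\quad\bE\big(\nu_m(u_t^f)-\nu(u_t^f)\big)^2\to0 .
\end{equation}

We now define the {\it particle system} started from $\sum_{i=1}^ma_i\delta_{x_i}$, where the $x_i$ need not be distinct. Let $X$ be a coalescing Brownian motion started at $(x_i)$. Given $X$, let the $\xi_i$ be independent c\`adl\`ag continuous-state branching processes with $\xi_i(0)=a_i$, where $\xi_i$ has mechanism $\psi(X_i(s),\cdot)$ at time $s$. This means that
\[
\bE[e^{-\la\xi_i(t)}\mid X;\ \xi_i(r),r\le s]=e^{-\xi_i(s)w(s)},
\]
where $w$ solves \eqref{ode} with $\omega=X_i$ and $f=\la$. Such a process is the total mass of a superprocess over uniform motion along the time axis, so it exists by \cite[Chapter 5]{Li11}. Set $Z_t=\sum_i\xi_i(t)\delta_{X_i(t)}$. The initial data may be random, with $\bE|Z_0|<\infty$.

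\begin{Lemma}\label{particles}
The particle system is a coalescing solution, and $\bE e_f(Z_t)=\bE e^{-Z_0(u_t^f)}$.
\end{Lemma}

\begin{proof}
We may assume that the initial data are deterministic. The formula follows by conditioning on $X$.

Given $X$, the process $e^{-\la\xi_i(t)}-\int_0^t\psi(X_i(s),\la)\xi_i(s)e^{-\la\xi_i(s)}ds$ is a martingale. The conditional law of $(\xi_i)$ up to time $t$ involves $X$ only up to time $t$. So $X$ is still a coalescing Brownian motion in the joint filtration. Consider the increment of $\exp\{-\sum_i\xi_i\phi(X_i)\}$ over a short time step. First move $X$ with the masses frozen, and then move the masses with $X$ frozen. Since $d\langle X_i,X_j\rangle=1\{X_i=X_j\}ds$, the two moves contribute $\cA e_\phi$ and $\cB e_\phi$ to the conditional mean. Summing over steps, as for \eqref{stair}, shows that $Z$ is a solution.

The difference $|X_i-X_j|$ is a Brownian motion of variance $2$ absorbed at $0$. Its Green function at $z>0$ is at most $z$. Hence $\La_{1,\ep}(t)\le m^2\int_0^\infty zp_{2\ep}(z)dz\to0$.
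\end{proof}

\begin{Lemma}\label{tight}
Let $Z^m$ be solutions such that $Z_0^m$ converges in distribution and $\sup_m\bE|Z_0^m|<\infty$. Then $(Z^m)$ is relatively compact in the Skorokhod space. Every subsequential limit $Z$ is a solution, and along the subsequence $\La_1^m(t)\to\La_1(t)$ for all $t$.
\end{Lemma}

\begin{proof}
Fix $T>0$. By Lemma \ref{mean}, the processes
\[
e^{-\beta s}|Z^m_s|\quad\text{and}\quad e^{-\beta s}\big(Z^m_s(\chi_A)+CA^{-1}(T-s)|Z^m_s|\big)
\]
are nonnegative supermartingales on $[0,T]$. The maximal inequality, applied conditionally on $Z_0^m$, gives compact containment. The functions $e_\phi$, $\phi\in\cD$, span an algebra that separates points and vanishes nowhere, and each $\cL e_\phi$ is bounded. Relative compactness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK86}.

Let $Z$ be a limit. By lower semicontinuity, $Z$ satisfies \eqref{near}, and the bound $\bE Z^m_s(dx)\le Cs^{-1/2}dx$ from \eqref{first} passes to $Z$ for a.e.\ $s\le T$. For $F=e_\phi$ or $F=H_1$, the function $\cL F$ can be discontinuous for two reasons.

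First, it contains the Borel functions $\psi(\phi)$, $\psi(1)$ or $\psi'(1)$. By Lusin's theorem, we replace these by continuous functions with the same bounds, changing them only on a set of Lebesgue measure at most $\delta$. Second, it contains the indicator of the diagonal. We replace this by $(1-|x-y|/\delta)_+$.

The result is a bounded continuous function $G_\delta$ on $M$. By the two bounds above, $\bE\int_0^T|\cL F-G_\delta|(Z_s)ds\le C\delta$, and the same holds uniformly for all $Z^m$. Hence the martingale property for $e_\phi$ passes to the limit. So does the formula for $\La_1(t)$ in Lemma \ref{coll}(i), for all $t$ outside a countable set. Monotonicity and the continuity of $\La_1$ extend the convergence to all $t$.
\end{proof}

\begin{Theo}\label{main}
Fix an initial law on $M$ with finite mean total mass.
\begin{enumerate}[\rm(i)]
\item There is a coalescing solution $\hZ$ with this initial law, and it is unique in law. It is a Markov process whose transition kernels $Q_t(\nu,\cdot)$ are weakly continuous in $\nu$.
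\item Every solution $Z$ with this initial law satisfies, for all $t>0$ and all $f$,
\begin{equation}\label{upper}
\bE e^{-Z_t(f)}\le\bE e^{-Z_0(u_t^f)}=\bE e^{-\hZ_t(f)} .
\end{equation}
If $Z$ is coalescing on $[0,t]$, then $Z$ and $\hZ$ have the same law on $[0,t]$.
\item Let $Z^m$ be as in Lemma \ref{tight}, with $Z_0^m$ converging to this initial law. Then $Z^m$ converges in distribution to $\hZ$ if and only if $\La_1^m(t)\to0$ for all $t$. In particular, the particle systems converge to $\hZ$.
\end{enumerate}
\end{Theo}

\begin{proof}
Approximate $Z_0$ almost surely by finitely supported measures of the same total mass. By Lemmas \ref{particles} and \ref{tight}, the corresponding particle systems have a subsequential limit $\hZ$, which is a coalescing solution. By \eqref{cont}, the equality in \eqref{upper} holds for continuous $f$ and a dense set of $t$. Right continuity extends it to all $t$, and \eqref{first} and \eqref{gron} extend it to Borel $f$.

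Now let $Z$ be any solution with the same initial law, and put
\[
D(s,g)=\bE e_g(\hZ_s)-\bE e_g(Z_s).
\]
Set $D(s,g)=R_N(s,g)=0$ for $s\le0$. Fix $t$, $f$ and $K>0$ with $K\ge e^{\beta(2t+1)}\|f\|$. Write $L=L_K$ and take $N\ge 2L+1$. For $0\le g\le K$ put $T_Ng=g-\psi(g)/N$. Then
\begin{equation}\label{TN}
0\le T_Ng\le(1+\beta/N)g,\qquad\|T_Ng-g\|\le KL/N .
\end{equation}
Since $|\nu(\psi(g))|\le L\nu(g)$, Taylor's formula gives
\[
|Ne_{T_Ng}(\nu)-(N+\cB)e_g(\nu)|\le\frac{L^2}{2N}\nu(g)^2e^{-\nu(g)/2}\le\frac CN .
\]
Subtract \eqref{RN} for $Z$ from \eqref{RN} for $\hZ$. The latter has no remainder, by Proposition \ref{expo}. We obtain, uniformly in $s$ and $g$,
\begin{equation}\label{renew}
D(s,g)=R_N(s,g)+\int_0^sNe^{-Nr}\,\bE D(s-r,T_Ng^r)\,dr+O(N^{-2}).
\end{equation}

To iterate this, let $0=\sigma_0<\sigma_1<\cdots$ be the arrival times of a Poisson process of rate $N$. Let $\vp^1,\vp^2,\dots$ be independent Arratia flows, independent of the $\sigma_k$. Define
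\begin{equation}\label{chain}
f_0=f,\qquad f_{k+1}=T_N\big(f_k\circ\vp^{k+1}_{\sigma_{k+1}-\sigma_k}\big).
\end{equation}
By \eqref{TN}, $0\le f_k\le K$ for $k\le n:=\lceil2Nt\rceil$. Apply \eqref{renew} $n$ times. The accumulated error is $O(1/N)$. The last term is at most $\bP\{\sigma_n<t\}$ in absolute value, and this tends to $0$. Therefore
\begin{equation}\label{series}
D(t,f)=\lim_{N\to\infty}\sum_{k<2Nt}\bE R_N(t-\sigma_k,f_k).
\end{equation}
By Proposition \ref{expo}, $D(t,f)\ge0$, with equality if $Z$ is coalescing on $[0,t]$. This proves \eqref{upper}.

Let $Q_t(\nu,\cdot)$ be the law of $\hZ_t$ when $\hZ_0=\nu$. By \eqref{upper} and \eqref{cont}, it is continuous in $\nu$. Suppose that $Z$ is coalescing on $[0,t]$. Apply the equality just proved to $Z_{s+\cdot}$ conditioned on events of $\cF_s$. This gives
\[
\bE[e_f(Z_{s'})\mid\cF_s]=Q_{s'-s}e_f(Z_s),\qquad s<s'\le t .
\]
The Markov property and both uniqueness assertions follow. Part (iii) follows from uniqueness and Lemmas \ref{coll}(ii) and \ref{tight}.
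\end{proof}

\begin{Rem}\label{zhou}
If $\mathsf n=0$, the particle systems have continuous paths, and hence so does $\hZ$. Take $\psi=\gamma\la^2/2$ with $\gamma$ constant, and $f=\sum_ja_j1_{]y_{2j-1},y_{2j}]}$. By \eqref{balls}, inequality \eqref{upper} becomes
\[
\bE e^{-Z_t(f)}\le\bE\exp\Big\{-\int\frac{2\bar f_t(x)}{2+\gamma t\bar f_t(x)}Z_0(dx)\Big\},
\qquad\bar f_t=\sum_ja_j1_{]Y_{2j-1}(t),Y_{2j}(t)]}.
\]
It holds for every solution of \eqref{zmp}. The case $Z=\hZ$, together with (iii), is Theorem 3.2 of \cite{Zh07}.
\end{Rem}

\section{Sharpness of the bounds}\label{sec-sharp}

We first show that collisions shortly before time $t$ make \eqref{upper} strict.

\begin{Lemma}\label{short}
In the notation of the last proof, let $0<h\le t$ and $a=4KLh$. Then
\[
D(t,f)\ge\frac12\int_{[t-h,t[\times\bR}j^{f,a}_{t-s}(z)\,\ell_K(ds,dz).
\]
\end{Lemma}

\begin{proof}
Define $\tilde f_k$ by \eqref{chain} with $T_N$ omitted. For $k<2Nh$, \eqref{TN} gives $\|f_k-\tilde f_k\|\le a/2$, and so $j_r^{f_k,0}\ge j_r^{\tilde f_k,a}$. The two-point motion of a composition of independent Arratia flows is again a coalescing pair. The first line of \eqref{jdef} and bounded convergence therefore give
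\[
\bE\big[j_r^{\tilde f_k,a}(z)\mid\sigma_1,\dots,\sigma_k\big]=j^{f,a}_{r+\sigma_k}(z).
\]
Also $\bE[e^{-N(r-\sigma_k)};\sigma_k<r]=\bP\{\sigma_k<r\le\sigma_{k+1}\}$. By Proposition \ref{expo},
\[
\sum_{k<2Nh}\bE R_N(t-\sigma_k,f_k)\ge\frac12\int_{[0,t[\times\bR}\bP\{\sigma_{\lceil2Nh\rceil}\ge t-s\}\,j^{f,a}_{t-s}(z)\,\ell_K(ds,dz).
\]
The probability tends to $1$ when $t-s\le h$. Now use \eqref{series} and Fatou's lemma.
\end{proof}

Let $B$ be a Brownian motion started at $0$. For a solution $Z$, put $s_0=\sup\{s:\La_1(s)=0\}$.

\begin{Theo}\label{rigid}
Suppose that a solution $Z$ gives equality in \eqref{upper} for one $t>0$ and one $f$.
\begin{enumerate}[\rm(i)]
\item If $s_0<t$, then $V_{t-s_0}f(B)$ is almost surely constant.
\item If $f$ is not a.e.\ constant, then $Z$ and $\hZ$ have the same law on $[0,t]$.
\end{enumerate}
\end{Theo}

\begin{proof}
(i) Put $r=t-s_0$ and $K=e^{\beta(3t+1)}(1+\|f\|)$. Let $0<h<r$ and $s=s_0+h$. Applying \eqref{upper} to $Z_{s+\cdot}$ and to $\hZ_{s+\cdot}$ gives
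\[
0=D(t,f)\ge\bE D(s,u^f_{r-h}).
\]
Hence $D(s,u^f_{r-h})=0$ almost surely. By Lemma \ref{coll}, $\ell_K([s_0,s[\times\bR)>0$. Lemma \ref{short} at time $s$ then forces $\osc u^f_{r-h}\le4KL_Kh$ almost surely. By Fubini's theorem and $L^2$-continuity,
\[
\bE|u^f_{r-h}(0)-u^f_{r-h}(y)|\le4KL_Kh\qquad\text{for all }y .
\]
For a Brownian motion with any starting point, $f(B_{r-h})\to f(B_r)$ in $L^1$ as $h\to0$. So \eqref{gron} yields $u_r^f(0)=u_r^f(y)$ almost surely.

As $y\to\infty$, the paths of $\vp$ from $0$ and $y$ on $[0,r]$ agree with two independent Brownian motions with probability tending to $1$. For independent random variables, $\bP\{\xi=\xi'\}\le\sup_x\bP\{\xi=x\}$. Hence $V_rf(B)$ has an atom of mass $1$.

(ii) Suppose that $s_0<t$, and keep the notation above. Let $w$ solve \eqref{ode} on $[0,r]$ along $B$. By (i), $w(0)$ is deterministic. Reading the equation forward in time, we see that $w(r-h)$ is a function of $B$ on $[0,r-h]$. Moreover $|f(B_r)-w(r-h)|\le KL_Kh$. Given $B$ on $[0,r-h]$, the variable $B_r$ has a positive density. Thus $\osc f\le2KL_Kh$ for every small $h$, a contradiction. So $s_0\ge t$, and Theorem \ref{main}(ii) applies.
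\end{proof}

For the lower bound, let $v_t^f$ be the unique locally bounded nonnegative solution of
\[
v_t^f=P_tf-\int_0^tP_{t-r}\psi(v_r^f)dr .
\]
Super Brownian motion with mechanism $\psi$ and initial value $\mu$ is the c\`adl\`ag Markov process $W$ with $\bE e_f(W_t)=e^{-\mu(v_t^f)}$. It satisfies \eqref{first}; see \cite[Chapters 2 and 5]{Li11}.

\begin{Theo}\label{range}
Let $\mu\in M$ and $t>0$. As $Z$ runs over all solutions with $Z_0=\mu$, the values of $\bE e^{-Z_t(f)}$ form exactly the interval
\[
\big[e^{-\mu(v_t^f)},\ \bE e^{-\mu(u_t^f)}\big].
\]
The endpoints are attained by $W$ and $\hZ$. If $\mu\ne0$, then $s_0=0$ for $W$, and the endpoints differ whenever $f$ is not a.e.\ constant.
\end{Theo}

\begin{proof}
By \eqref{first} and Gronwall's lemma, it suffices to prove the lower bound for $f\in\cD$. Then $\phi_r=P_\ep v_r^f\in\cD$ and $\partial_r\phi_r=\frac12\phi_r''-P_\ep\psi(v_r^f)$. Apply \eqref{stair} to $\Gamma(s,r)=\bE e_{\phi_r}(Z_s)$. The diagonal term of $\cA$ is nonnegative, so
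\[
\bE e_{\phi_0}(Z_t)-e_{\phi_t}(\mu)\ge-\int_0^t\bE Z_{t-r}\big(|\psi(P_\ep v_r^f)-P_\ep\psi(v_r^f)|\big)dr .
\]
The function inside tends to $0$ boundedly and a.e.\ as $\ep\to0$. By \eqref{first}, the lower bound follows.

Next we check that $W$ is a solution. For $\phi\in\cD$, the quotient $(v_h^\phi-\phi)/h$ converges boundedly and a.e.\ to $\frac12\phi''-\psi(\phi)$. By \eqref{first} and the Markov property, $W$ satisfies \eqref{mp} with the diagonal term of $\cA$ deleted. For this operator, \eqref{LH} holds with the first integral taken over all of $\bR^2$. Hence
\[
\sup_{\ep}\bE\int_0^te^{-|W_s|}\iint p_{2\ep}(x-y)W_s(dx)W_s(dy)\,ds<\infty .
\]
Since $p_{2\ep}(0)\to\infty$, the measure $W_s$ almost surely has no atoms, for a.e.\ $s$. So the deleted term vanishes, and $W$ is a solution. Mixtures of the laws of $W$ and $\hZ$ give the intermediate values.

Finally, for $\nu\ne0$ the Cauchy--Schwarz inequality on a large interval gives
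\[
\liminf_{\ep\to0}\iint p_{2\ep}(x-y)\nu(dx)\nu(dy)=\liminf_{\ep\to0}\int\nu(p_\ep(z-\cdot))^2dz>0 .
\]
If $\mu\ne0$, Fatou's lemma shows that $\La_1(s)>0$ for $W$ and all $s>0$. The last assertion now follows from Theorem \ref{rigid}.
\end{proof}

\section{Connections with filtering}\label{sec-filter}

\begin{Theo}\label{filter}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $\la$, the function $\psi(\cdot,\la)$ is a.e.\ constant.
\item Every solution $Z$ can be coupled with a coalescing solution $\hZ$ so that $\hZ_0=Z_0$ and, for all $t\ge0$ and all $f$,
\[
|\hZ_t|=|Z_t|,\qquad Z_t(f)=\bE[\hZ_t(f)\mid Z_s,\ s\le t]\qquad\text{a.s.}
\]
\end{enumerate}
\end{Theo}

The proof rests on a convex order. Let $\cC$ be the cone of bounded continuous functions $F$ on $M$ that are {\it axially convex}. This means that
\[
\theta\mapsto F\big(\nu+\theta\delta_x+(a-\theta)\delta_y\big)
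\]
is convex on $[0,a]$ for all $\nu,x,y,a$. We use the same term for functions on $\bR_+^{k+1}$, viewed as the space of measures on $\{0,\dots,k\}$.

\begin{Lemma}\label{convex}
Suppose that $\psi$ does not depend on $x$. If $F\in\cC$, then $Q_tF\in\cC$, and every solution satisfies $\bE F(Z_t)\le\bE Q_tF(Z_0)$.
\end{Lemma}

\begin{proof}
We first observe that, for independent subordinators $S,S'$ with the same law, the function
\begin{equation}\label{sub}
\theta\mapsto\bE F\big(\nu+S(\theta)\delta_x+S'(a-\theta)\delta_y\big)
\end{equation}
is convex. Indeed, let $U,U'$ be copies of $S(h)$, independent of each other and of $S,S'$, and put
\[
g(q)=F\big(\nu+(S(\theta-h)+q)\delta_x+(S'(a-\theta-h)+U+U'-q)\delta_y\big).
\]
Convexity of $g$ gives $g(0)+g(U+U')\ge g(U)+g(U')$. Taking expectations shows that the continuous function \eqref{sub} is midpoint convex.

As a function of its initial value, a continuous-state branching process at time $t$ has the marginal laws of a subordinator. Consider the particle system started from $\nu+\theta\delta_x+(a-\theta)\delta_y$, with $\nu$ finitely supported. Condition on the positions and on the masses coming from $\nu$. Then \eqref{sub} shows that $Q_tF$ is convex in $\theta$. By continuity of $Q_tF$ this holds for all $\nu$, so $Q_tF\in\cC$.

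For the inequality, $F$ is a bounded pointwise limit of functions $F(\sum_j\nu(I_j)\delta_{x_j})$, where the $I_j$ form finer and finer partitions into intervals and $x_j\in I_j$. So it suffices to treat a bounded continuous axially convex function $G(q)$ of the box masses. Multiplying by a nonnegative cutoff function of $\sum_jq_j$, we may assume that $G$ has compact support. With independent unit Poisson processes $N_j$, put
\[
F_0(q)=\bE G\big(N_0(nq_0)/n,\dots,N_k(nq_k)/n\big).
\]
This converges boundedly to $G$ as $n\to\infty$. It is axially convex by \eqref{sub}, and it is a finite linear combination of terms $q^\alpha e^{-n\sum q_j}$.

Let $F_r(q)$ be the expectation of $F_0$ at time $r$ under $k+1$ independent $\psi$-branching processes started from $q$. This semigroup maps $e^{-\sum a_jq_j}$ to $e^{-\sum(V_ra_j)q_j}$, where $V_ra_j>0$ now does not depend on a path. Differentiating in the $a_j$ shows that $F_r$ has the form required in Theorem \ref{walls}, and that $(\cB-\partial_r)F_r=0$. By \eqref{sub} again, $F_r$ is axially convex. Hence $\nabla_z^2F_r\ge0$ and $R\ge0$. Theorem \ref{walls}, applied to $Z$ and to $\hZ$, gives
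\[
\bE F_0[Z_t]\le\bE F_t[Z_0]=\bE F_0[\hZ_t].\qedhere
\]
\end{proof}

The next lemma is a form of Strassen's theorem \cite{St65}. We include a proof for convenience.

\begin{Lemma}\label{strassen}
Let $\cK$ be a convex cone of bounded continuous functions on a Polish space. Suppose that $\cK$ contains the constants and is closed under maxima. If two probability measures satisfy $\Pi(F)\le\Pi'(F)$ for all $F\in\cK$, then there are $U$ and $U'$ with laws $\Pi$ and $\Pi'$ such that $\bE[F(U')\mid U]\ge F(U)$ for all $F\in\cK$.
\end{Lemma}

\begin{proof}
Consider the convex set of finite sums $g(x,x')=\sum_iG_i(x)(F_i(x')-F_i(x))$, with $F_i\in\cK$ and $G_i\ge0$ bounded and continuous. We need a coupling under which all such $g$ have nonnegative mean. The couplings form a compact convex set, so by the minimax theorem it suffices to treat one $g$ at a time.

By Kantorovich duality \cite[Theorem 5.10]{Vi09}, the largest mean of $g$ is the infimum of $\Pi(a)+\Pi'(a')$ over bounded continuous $a,a'$ with $a(x)+a'(x')\ge g(x,x')$. Put $a^*(x')=\sup_x(g(x,x')-a(x))$. Then $-a\le a^*\le a'$. The supremum may be taken over a countable dense set, so $a^*$ is an increasing limit of elements of $\cK$. Therefore
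\[
\Pi(a)+\Pi'(a')\ge\Pi(a)+\Pi'(a^*)\ge\Pi(a)+\Pi(a^*)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{filter}]
Assume (a). By \eqref{first}, changing $\psi$ on a null set of positions does not change the solutions. So we may assume that $\psi$ does not depend on $x$. For probability measures on $M$, write $p\preceq p'$ if $p(F)\le p'(F)$ for all $F\in\cC$. Each of these conditions defines a closed subset of a separable metric space. Hence countably many $F$ suffice to define $\preceq$, and we may compare regular conditional laws.

Fix $0=t_0<t_1<\cdots$ and put $\ZZ_k=(Z_{t_0},\dots,Z_{t_k})$. By induction on $k$, we couple $\ZZ_k$ with $(\hZ_{t_0},\dots,\hZ_{t_k})$ so that $\hZ_0=Z_0$ and
\begin{equation}\label{ind}
\delta_{Z_{t_i}}\preceq\law(\hZ_{t_i}\mid\ZZ_i),\qquad i\le k .
\end{equation}
Suppose this has been done for $k$, and write $Q=Q_{t_{k+1}-t_k}$. Given the variables constructed so far, draw $\hZ_{t_{k+1}}$ from $Q(\hZ_{t_k},\cdot)$. Then
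\[
\law(Z_{t_{k+1}}\mid\ZZ_k)\preceq Q(Z_{t_k},\cdot)\preceq\law(\hZ_{t_{k+1}}\mid\ZZ_k).
\]
The first relation is Lemma \ref{convex} for the shifted and conditioned solution. The second follows from \eqref{ind} and $Q\cC\subset\cC$.

Apply Lemma \ref{strassen} to the laws of $\ZZ_{k+1}$ and $(\ZZ_k,\hZ_{t_{k+1}})$. Take for $\cK$ the bounded continuous functions on $M^{k+1}\times M$ that are axially convex in the last variable. This cone contains every bounded continuous function of the first $k+1$ variables, with both signs. So these variables coincide in the resulting coupling. Gluing it to the previous coupling along $(\ZZ_k,\hZ_{t_{k+1}})$ gives \eqref{ind} for $k+1$.

Use the grid $\{i2^{-n}:0\le i\le n2^n\}$, and extend the coupling to whole paths by conditional laws. These couplings have fixed marginals, so they have a weak limit point. In the limit $\hZ_0=Z_0$. Because the marginals are fixed, expectations of products $G(Z)G'(\hZ)$ converge for all bounded Borel $G,G'$, by Lusin's theorem. Thus
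\begin{equation}\label{limit}
\bE[G\,F(\hZ_t)]\ge\bE[G\,F(Z_t)],\qquad F\in\cC,
\end{equation}
for dyadic $t$ and every bounded $G\ge0$ that depends on $Z$ at finitely many dyadic times up to $t$. Approximation and right continuity extend \eqref{limit} to all $t$ and all bounded $\cF_t$-measurable $G\ge0$.

Let $\chi$ be continuous with compact support, and let $f$ be continuous. The functions $\pm\chi(|\nu|)$ and $\pm\chi(|\nu|)\nu(f)$ belong to $\cC$. Using the first kind in \eqref{limit} gives $|\hZ_t|=|Z_t|$. The second kind then gives $Z_t(f)=\bE[\hZ_t(f)\mid\cF_t]$, which extends to Borel $f$. This proves (b).

Conversely, assume (b), and take $Z=W$ with $W_0=\delta_0$. The total masses agree, so \eqref{upper} is an equality for every $t$ and every constant $f=\la$. By Theorems \ref{rigid}(i) and \ref{range}, $V_t\la(B)$ is almost surely constant for all $t$ and $\la$. In particular, $\la\mapsto V_1\la(B)$ is a deterministic, continuous and strictly increasing function. It maps $V_h\la(B_{1+\cdot})$ to $V_{1+h}\la(B)$, so $V_h\la(B_{1+\cdot})$ is deterministic too. By \eqref{ode},
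\[
h^{-1}\big(\la-V_h\la(B_{1+\cdot})\big)\to\psi(B_1,\la)\quad\text{in }L^1\text{ as }h\to0 .
\]
Hence $\psi(B_1,\la)$ is almost surely constant, which is (a).
\end{proof}

\begin{Rem}
Under (a), Jensen's inequality shows that $\hZ_t$ is the largest, in the convex order, among the time $t$ values of all solutions with the same initial law. Theorem \ref{filter} represents every solution, but it does not parametrize them. Not every filtering of $\hZ$ is a solution, since conditioning on nothing already destroys the branching noise.
\end{Rem}

\end{document}
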